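\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{exa}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator*{\Res}{Res}

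\begin{document}

\title[The degrees of Frobenius strata]{An explicit formula \\ for the degrees of Frobenius strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wakabayashi's formula for the number of dormant indigenous bundles computes the degree of the smallest Frobenius stratum in the moduli space of rank $2$ bundles on a curve. We extend it to a closed trigonometric formula for the degree of every Frobenius stratum, valid for every curve and every prime. In arbitrary rank, and again for every curve and every prime, we determine the degrees of all the loci on which the Frobenius pull-back is destabilized by a line bundle of given degree.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective curve of genus $g>1$ over an algebraically closed field of characteristic $p>0$, and let $F:X\to X'$ be its relative Frobenius morphism. Let $M$ be the moduli space of stable bundles on $X'$ of rank $r\ge 2$ with a fixed determinant of degree $d$. For a positive integer $s\equiv pd \pmod r$, consider the closed subset
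\[ W_s:=\Big\{E\in M\ \Big|\ F^*E \text{ has a quotient line bundle of degree}\le \frac{pd-s}{r}\Big\}. \]
Its expected codimension and dimension are
\[ c:=(r-1)(g-1)+s,\qquad m:=r(r-1)(g-1)-s. \]
We shall see that it is empty if $m<0$. Its components carry natural multiplicities (cf.\ \S\,2), and $\deg W_s$ denotes the degree of the resulting cycle with respect to $\theta=-K_M/2r$. For $d=0$, this is the class of the theta divisor.

If $r=2$, the $W_s$ are all the closed Frobenius strata of $M$ other than $M$ itself. Our first result computes their degrees. We write $[z^m]$ for the coefficient of $z^m$ in a power series.

\begin{intthm}[= Corollary \ref{ranktwo} and Theorem \ref{reduced}]
Let $r=2$ and $m=2g-2-s\ge0$. For every prime $p$ and every curve $X$, the locus $W_s$ is projective of pure dimension $m$, and
\[ \deg W_s=2\cdot m!\cdot p^{\,g-1-m}\cdot\sum_{j=1}^{p-1}(-1)^{js}\,[z^m]\,
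\frac{\big(1-z\cot(z+\frac{\pi j}{p})\big)^{g}}{\sin^{s}(z+\frac{\pi j}{p})}. \]
If $p$ is odd and $X$ is general, then all the multiplicities are equal to $1$.
\end{intthm}

For $p$ odd, $d=0$ and $m=0$, the left-hand side is $2^{2g}$ times the generic number of dormant indigenous bundles, and the right-hand side is $2p^{g-1}\sum_j\sin^{2-2g}(\pi j/p)$. This case, for $p>2(g-1)$, is the main theorem of Y.~Wakabayashi's paper \cite{W1}. At the other extreme, $s\le 2$, we obtain the degree of the whole locus of Frobenius-destabilized bundles.

Now let $r$ be arbitrary. Given a set $\zeta=\{\zeta_1,\dots,\zeta_r\}$ of $r$ distinct roots of unity, let $x_1,\dots,x_r\in\CC[[t]]$ be the unique solution of
\[ x_i=\zeta_i\exp\big(t(x_i-\bar x)\big),\qquad \bar x:=\frac{x_1+\dots+x_r}{r}, \]
and put
\[ K_\zeta(t):=\frac{\frac1r\sum_{i}\prod_{j\ne i}(1-tx_j)}{\prod_{i\ne j}(x_i-x_j)}. \]
For a positive integer $n$ with $nd\equiv s\pmod r$, define
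\[ T(n):=(-1)^{(r-1)d+m}\,m!\,r^{2g}\,n^{(r-1)(g-1)-1-m}\sum_{\zeta}(\zeta_1\cdots\zeta_r)^{\frac{s-nd}{r}}\,[t^m]K_\zeta(t)^{g-1}, \]
where $\zeta$ runs over the sets of $r$ distinct $n$-th roots of unity.

\begin{intthm}[= Theorem \ref{main}]
Let $r\ge2$ and $m\ge0$. For every prime $p$ and every curve $X$, the locus $W_s$ is empty or of pure dimension $m$, and
\[ \deg W_s=D(p). \]
Here $D$ is a polynomial of degree at most $c$, depending only on $(g,r,d,s)$. It is determined by the equality $D(n)=T(n)$, which holds for all positive integers $n$ with $nd\equiv s\pmod r$ and $n>(r-1)(m-r(g-1))$.
\end{intthm}

Thus $\deg W_s=T(p)$ unless $p\le (r-1)(m-r(g-1))$. For the remaining primes, the degree is obtained from $c+1$ values of $T$ by Lagrange interpolation.

Dormant indigenous bundles were introduced by S.~Mochizuki \cite{Mo}. They were counted for $g=2$ by him, by H.~Lange and C.~Pauly \cite{LP}, and by B.~Osserman \cite{Os}. The formula of \cite{W1} is the rank $2$ case of a conjecture of K.~Joshi \cite{Jo}, which was later proved in all ranks, for $p$ large with respect to $r$ and $g$, in \cite{W2}. Its numerical content is the case $d=m=0$ of Theorem B. Further extensions treat pointed curves and higher level (cf.\ \cite{W2}, \cite{W3}, \cite{KW}, \cite{Zh}). All of these results count the points of finite schemes, and they leave open the following question:
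\begin{quote}\textit{What are the degrees of the Frobenius strata of positive dimension?}\end{quote}
These strata were described for $p=r=2$ in \cite{JRXY}, and they have been studied by means of Quot-schemes in \cite{Du}, \cite{JP} and \cite{JP2}. We know of no earlier general formula for their degrees.

We use several ideas of other authors. The passage to subsheaves of $F_*L$ comes from \cite{JRXY}, \cite{LP} and \cite{JP}, and the lifting of the Quot-scheme to characteristic zero from \cite{W1}. A Chern class computation on a Hecke parameter space appears, for $g=2$, in \cite{LP}. The localization in \S\,4 is that of A.~Marian and D.~Oprea \cite{MO} (cf.\ also \cite{OSX}), and sums over solutions of deformed Bethe equations are familiar from \cite{TW} and \cite{NS}. The degeneration in \S\,5 adapts the method of \cite{Mo}.

The new steps are the following. A Wronskian argument shows that the Quot-schemes of $F_*L$ have the expected dimension on every curve and in every characteristic. We then sum the localization formula for the top power of $\theta$ in closed form. When $p$ is small and $r>2$, the Quot-scheme need not compute the degree of $W_s$. We deal with this by replacing $F_*L$ with a general bundle of large rank $n$, and showing that the degree is a polynomial in $n$.

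\section{Preliminaries}

\subsection{}\label{notation}
We keep the notation of the Introduction, and write $k$ for the base field, $\mu:=d/r$, $l:=(pd-s)/r$ and $J':=\Pic^0(X')$. The morphism $F^*:J'\to\Pic^0(X)$ is an isogeny of degree $p^g$. If $L$ is a line bundle of degree $l$ on $X$, then $F_*L$ has rank $p$ and degree $l+(p-1)(g-1)$. A scheme of negative dimension is understood to be empty.

\subsection{}\label{stacks}
For coherent sheaves $A,B$ on a curve, put $\chi(A,B):=\dim\Hom(A,B)-\dim\Ext^1(A,B)$. The stack of coherent sheaves $A$ of given rank and degree is smooth and irreducible of dimension $-\chi(A,A)$. The stack of exact sequences $0\to A\to B\to G\to0$ with given ranks and degrees is a vector bundle stack of rank $-\chi(G,A)$ over the stack of pairs $(A,G)$ (cf.\ \cite{La}; \cite{GHS}, \S\,3). Hence it is smooth and irreducible of dimension $-\chi(B,B)+\chi(A,G)$.

\subsection{}
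Let $U\subseteq\overline U$ be the moduli spaces of stable and of semistable bundles of rank $r$ and degree $d$ on $X'$. They have dimension $r^2(g-1)+1$, and $M$ is a fiber of the smooth morphism $\det:U\to\Pic^d(X')$. For a family $\cE$ of rank $r$ bundles on a curve, with projection $\pi$ to the parameter space, put
\[ \theta:=-\frac1{2r}\,c_1(\det R\pi_*\End(\cE))=-\frac1{2r}\,\pi_*\ch_2(\End(\cE)). \]
This class is unchanged when $\cE$ is twisted by a line bundle. For families of semistable bundles, it is pulled back from a $\QQ$-Cartier class on $\overline U$, which is ample on the fibers of $\det$ (cf.\ \cite{DN}, \cite{Fa}). The \emph{degree} of an $m$-dimensional cycle on $U$ is the integral of $\theta^m$ over its closure in $\overline U$.

\subsection{}\label{phom}
Let $\cE,\cV$ be families of bundles on a curve, parametrized by a smooth quasi-projective variety $Y$. Represent $\RHom(\cE,\cV):=R\pi_*(\cE^\vee\otimes\cV)$ by a complex of bundles $K^0\to K^1$, and let $\chi$ be its rank. The scheme
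\[ \PP\Hom(\cE,\cV)\to Y \]
of nonzero maps up to scalars is the zero scheme of a section of $K^1(1)$ on $\PP(K^0)$. Hence its components have dimension at least $\dim Y+\chi-1$. The localized top Chern class of this section pushes forward to $c_{1-\chi}(-\RHom(\cE,\cV))$. It restricts to the fundamental class on any open subscheme of dimension $\dim Y+\chi-1$ (cf.\ \cite{Fu}, \S\S\,14.1, 14.4).

Twisting $\cE$ by a line bundle from $Y$ does not change $\PP\Hom(\cE,\cV)$. So this scheme is also defined over $U$ and $M$, where a universal bundle $\cE$ exists \'etale locally.

\section{Frobenius strata}

In this section, we define the multiplicities on $W_s$, and we trade the condition of fixed determinant for a fixed line bundle $L$.

\begin{defi}\leavevmode
\begin{itemize}
\item[(i)] Let $\mathcal L$ be a Poincar\'e bundle for $\Pic^l(X)$, and put
\[ Z_s:=\PP\Hom(F^*\cE,\mathcal L)\to M\times\Pic^l(X). \]
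The image of $Z_s$ in $M$ is $W_s$. We write $[W_s]$ for the push-forward of $[Z_s]$ to $M$.
\item[(ii)] For a bundle $V$ on $X'$, put $Z(V):=\PP\Hom(\cE,V)\to U$. If $Z(V)$ is empty or of pure dimension $m$, we write $\delta(V)$ for the degree of the push-forward of $[Z(V)]$ to $U$.
\end{itemize}
\end{defi}

Let $\Bun$ be the stack of bundles of rank $r$ and degree $pd$ on $X$. Let $\Sigma\subseteq\Bun$ be the closure of the Harder--Narasimhan stratum whose last quotient is a line bundle of degree $l$ with semistable kernel.

\begin{lemma}\label{mult}
Suppose that $\dim Z_s\le m$. Then $W_s$ is empty or of pure dimension $m$, and $[W_s]$ is the pull-back of the cycle $[\Sigma]$ under $E\mapsto F^*E$. In particular, every component of $W_s$ occurs with positive multiplicity. If $r=2$, then $Z_s\to M$ is a closed immersion over $M\setminus W_{s+2}$.
\end{lemma}

\begin{proof}
Let $\widetilde\Sigma$ be the stack of nonzero maps $\varphi:B\to L$, with $B\in\Bun$ and $L$ a line bundle of degree $l$. It is proper over $\Bun$. Applying \S\,\ref{stacks} to $L^\vee\subseteq B^\vee$, we see that it is smooth and irreducible of dimension $\dim\Bun-c$.

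On a dense open substack, $\varphi$ is surjective with semistable kernel $S$. Since $s>0$, we then have $\Hom(S,L_1)=0$ for every line bundle $L_1$ of degree $l$. So the fiber of $\widetilde\Sigma\to\Bun$ through such a point is a single reduced point, and $\widetilde\Sigma$ maps birationally onto $\Sigma$. If $r=2$, every point of $Z_s$ over $M\setminus W_{s+2}$ is of this kind, which proves the last assertion.

\'Etale locally on $M$, we have $Z_s=M\times_{\Bun}\widetilde\Sigma$, and $W_s$ is the inverse image of $\Sigma$. Since $\Bun$ is smooth, the components of both have dimension at least $\dim M-c=m$, hence exactly $m$. Since $\widetilde\Sigma$ is smooth, $[Z_s]$ is the pull-back of $[\widetilde\Sigma]$. Finally, refined pull-back commutes with proper push-forward (cf.\ \cite{Fu}, Theorem 6.2 and Proposition 7.1).
\end{proof}

\begin{lemma}\label{isogeny}
Let $L\in\Pic^l(X)$. There is a scheme which is finite and flat of degree $r^{2g}$ over $Z(F_*L)$ (\'etale if $p\nmid r$), and finite and flat of degree $p^g$ over $Z_s$. If $Z(F_*L)$ is empty or of pure dimension $m$, then so is $Z_s$, and
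\[ \deg W_s=r^{2g}p^{-g}\,\delta(F_*L). \]
\end{lemma}

\begin{proof}
Consider the two morphisms
\begin{align*}
M\times J'&\to U, & (E,N)&\mapsto E\otimes N,\\
M\times J'&\to M\times\Pic^l(X), & (E,N)&\mapsto(E,L\otimes F^*N^\vee).
\end{align*}
They are base changes of multiplication by $r$ on $J'$ and of $F^*$, respectively. By adjunction, $\Hom(E\otimes N,F_*L)=\Hom(F^*E,L\otimes F^*N^\vee)$, and the same holds in families. Hence $Z(F_*L)$ and $Z_s$ have the same pull-back to $M\times J'$. Both morphisms extend to the compactifications by semistable bundles and preserve $\theta$. The equality of degrees follows from the projection formula.
\end{proof}

\section{Quot-schemes}

Let $n$ be a positive integer with $nd\equiv s\pmod r$. In this section and the next, $V$ denotes a bundle on $X'$ of rank $n$ and degree
\[ e:=\frac{nd-s}{r}+(n-1)(g-1). \]
The bundle $F_*L$, for $L\in\Pic^l(X)$, is an example with $n=p$. For $E\in U$, the number
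\[ \chi:=\chi(E,V)=-r(g-1)-s \]
does not depend on $n$, and $\dim U+\chi-1=m$.

Write $\cQ^{r',d'}(V)$ for the Quot-scheme of subsheaves $E'\subseteq V$ of rank $r'$ and degree $d'$. By the Riemann--Roch theorem, its expected dimension is
\begin{equation}\label{expdim}
m(r',d'):=\chi(E',V/E')=r'\Big((r'-1)(g-1)-\frac sr-n\Big(\frac{d'}{r'}-\mu\Big)\Big).
\end{equation}
In particular, $m(r,d)=m$.

\begin{defi}
We call $V$ \emph{admissible} if $\dim\cQ^{r',d'}(V)\le m(r',d')$ whenever $1\le r'\le r$ and $d'\ge r'\mu$.
\end{defi}

A general $V$ is admissible. Indeed, by \S\,\ref{stacks}, the dimension of the stack of pairs $E'\subseteq V$ exceeds that of the stack of bundles $V$ by $m(r',d')$, and only finitely many of the types $(r',d')$ occur for semistable $V$.

\begin{prop}\label{wronskian}
For every $p$, every $X$ and every $L\in\Pic^l(X)$, the bundle $F_*L$ is admissible.
\end{prop}

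\begin{proof}
We may assume that $r'\le p$. The bundle $\cA:=F^*F_*L$ has a filtration by subbundles $\cA=\cA^0\supset\dots\supset\cA^p=0$ with $\cA^i/\cA^{i+1}\cong L\otimes\Omega_X^{\otimes i}$. For $1\le i\le p-1$, the canonical connection $\nabla$ maps $\cA^i$ into $\cA^{i-1}\otimes\Omega_X$ and induces an isomorphism $\cA^i/\cA^{i+1}\to(\cA^{i-1}/\cA^i)\otimes\Omega_X$ (cf.\ \cite{JRXY}, \S\,5.3).

Let $E'\in\cQ^{r',d'}(F_*L)$. As $F^*E'$ is stable under $\nabla$, the nonzero graded pieces of its induced filtration are those of index $0,\dots,r'-1$. Hence $F^*E'\to\cA/\cA^{r'}$ is injective. Its determinant vanishes on a divisor of degree
\[ r'l+r'(r'-1)(g-1)-pd'=m(r',d'). \]
Applied to the universal subsheaf, this construction gives a morphism
\[ w:\cQ^{r',d'}(F_*L)\to\Sym^{m(r',d')}X. \]

Let $\Gamma$ be a connected component of a fiber $w^{-1}(D)$, and let $x\in X\setminus D$. For $E'\in\Gamma$, the fiber of $F^*E'$ at $x$ is a complement to $\cA^{r'}|_x$ in $\cA|_x$. Such complements form an affine space, and $\Gamma$ is projective, so this complement does not depend on $E'$. As $x$ was arbitrary, all members of $\Gamma$ have the same saturation in $F_*L$. Thus $w$ has finite fibers on the locus of subbundles, and this locus has dimension at most $m(r',d')$.

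The subsheaves of colength $j$ in a bundle of rank $r'$ form a family of dimension $r'j$. So the $E'$ of colength $j$ in their saturation form a locus of dimension at most
\[ m(r',d'+j)+r'j=m(r',d')-(p-r')j\le m(r',d').\qedhere \]
\end{proof}

Next, we take into account maps that are not injective, and bundles that are strictly semistable.

\begin{lemma}\label{dimension}
Let $V$ be admissible.
\begin{itemize}
\item[(i)] The scheme $Z(V)$ is empty or of pure dimension $m$.
\item[(ii)] The strictly semistable bundles $E$ with $\Hom(E,V)\ne0$ map to a subset of $\overline U$ of dimension less than $m$. If $r=2$, there are no such bundles.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (i). By \S\,\ref{phom}, only the upper bound needs proof. Consider the maps $E\to V$ whose image $E'$ has type $(r',d')$, and let $E''$ be the kernel. If $E''=0$, they are parametrized by an open subset of $\cQ^{r,d}(V)$. Otherwise, the slopes of $E'$ and $E''$ satisfy $\mu'>\mu>\mu''$. A pair consisting of a stable bundle and a nonzero map to $V$ has no automorphisms. Hence, choosing successively $E'\subseteq V$, the bundle $E''$ and the extension, we find that these maps form a locus of dimension at most
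\[ \chi(E',V/E')-\chi(E'',E'')-\chi(E',E'')=m-\chi(E'',V/E'). \]
If this locus is nonempty, then $m(r',d')\ge0$ and $r'\le n$. Therefore
\[ \chi(E'',V/E')=(r-r')\Big(\frac{m(r',d')}{r'}+(n-r')(\mu'-\mu'')\Big)\ge0. \]

We turn to (ii). Such a bundle $E$ is S-equivalent to $E'\oplus E''$, where $E'$ is stable of slope $\mu$ and rank $r'<r$, with $\Hom(E',V)\ne0$, and $E''$ is semistable of rank $r'':=r-r'$. By the proof of (i), the bundles $E'$ depend on at most $m':=m(r',r'\mu)$ parameters. In particular $m'\ge0$, which forces $r'\ge2$ by \eqref{expdim}. The subset in question has dimension at most $m'+r''^2(g-1)+1$, and \eqref{expdim} gives
\[ m-m'-r''^2(g-1)=r''\Big(\frac{m'}{r'}+r'(g-1)\Big)\ge2.\qedhere \]
\end{proof}

It follows that $W_s$ is empty if $m<0$. From now on, we assume that $m\ge0$.

\begin{prop}\label{large}
If $V$ is admissible and $n>(r-1)(m-r(g-1))$, then
\[ \delta(V)=\int_{\cQ^{r,d}(V)}\theta^m. \]
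\end{prop}

\begin{proof}
If $r'<r$ and $d'/r'>\mu$, then $d'/r'-\mu\ge\frac1{r(r-1)}$. So \eqref{expdim} gives
\[ \frac{m(r',d')}{r'}\le\frac mr-(g-1)-\frac{n}{r(r-1)}<0. \]
Hence $V$ has no subsheaf of rank less than $r$ and slope greater than $\mu$. Consequently, every member of $\cQ^{r,d}(V)$ is semistable, and every nonzero map to $V$ from a member of $U$ is injective. Thus there is a morphism $\cQ^{r,d}(V)\to\overline U$, and the inverse image of $U$ is the scheme $Z(V)$. By Lemma \ref{dimension} (ii), $\theta^m$ has degree zero on the components that lie over $\overline U\setminus U$.
\end{proof}

\begin{prop}\label{poly}
There is a polynomial $D$ with rational coefficients, of degree at most $c$, such that
\[ r^{2g}\,\delta(V)=n^g\,D(n) \]
for every $n$ and every admissible $V$ of rank $n$.
\end{prop}

\begin{proof}
Fix $x\in X'$. Let $Y$ be the moduli space of pairs $(E,\ell)$, where $E$ is semistable of rank $r$ and degree $d$, and $\ell\subseteq E|_x$ is a line contained in no proper subbundle of slope $\mu$. These are the parabolic bundles that are stable, or equivalently semistable, for a small weight on $\ell$. So $Y$ is smooth and projective (cf.\ \cite{MS}). It carries a universal bundle $\cE$, normalized by a trivialization of $\ell$. The morphism $Y\to\overline U$ is a $\PP^{r-1}$-bundle over $U$, and $\eta:=c_1(\cE|_x)/r$ restricts to the hyperplane class on its fibers.

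By \S\,\ref{phom} and Lemma \ref{dimension} (i), the class $c_{1-\chi}(-\RHom(\cE,V))$ is a sum of two cycles on $Y$. The first is the closure of the pull-back of the cycle on $U$ that defines $\delta(V)$. The second is supported on strictly semistable bundles admitting a nonzero map to $V$, so it is killed by $\theta^m$, by Lemma \ref{dimension} (ii). Since $1-\chi=c+g$, we obtain
\begin{equation}\label{porteous}
\delta(V)=\int_Y c_{c+g}(-\RHom(\cE,V))\,\theta^m\,\eta^{r-1}.
\end{equation}
In \'etale cohomology, the Grothendieck--Riemann--Roch theorem gives
\begin{equation}\label{grr}
\ch(\RHom(\cE,V))=\Big(\frac\chi r+n\mu\Big)\ch(\cE^\vee|_x)+n\,\pi_*\ch(\cE^\vee).
\end{equation}
This is of degree one in $n$, so \eqref{porteous} is a polynomial in $n$ of degree at most $c+g$.

It remains to show that this polynomial is divisible by $n^g$. Let $Y_0\subseteq Y$ be a fiber of $\det$. We pull back along the finite surjection $Y_0\times J'\to Y$ given by the tensor product, using a Poincar\'e bundle that is trivial along $x$. The classes $\theta$, $\eta$ and $\ch(\cE^\vee|_x)$ then come from $Y_0$, while the K\"unneth components of $\pi_*\ch(\cE^\vee)$ have cohomological degree at most $2$ on $J'$. So a monomial with nonzero integral involves the last term of \eqref{grr} at least $g$ times.
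\end{proof}

\section{Computation via a deformed Vafa--Intriligator formula}

We now evaluate the integral in Proposition \ref{large}. For $m=0$, the following theorem is the formula of Holla that is used in \cite{W1}.

\begin{thm}\label{VI}
If $\dim\cQ^{r,d}(V)\le m$, then
\[ \int_{\cQ^{r,d}(V)}\theta^m=r^{-2g}\,n^g\,T(n). \]
\end{thm}

\begin{proof}
Both sides vanish if $n<r$, so we assume that $n\ge r$.

\emph{Step 1: reduction to a split bundle over $\CC$.}
As in \cite{W1}, \S\,5, we lift $X'$ and $V$ to the ring of Witt vectors $W(k)$. At a closed point $E$ of the special fiber, the completed local ring of the relative Quot-scheme is a quotient of $W(k)[[u_1,\dots,u_a]]$ by $b$ elements, where $a=\dim\Hom(E,V/E)$ and $b=\dim\Ext^1(E,V/E)$. Since $a-b=m$, the hypothesis implies that these elements together with $p$ form a regular sequence. Hence the relative Quot-scheme is flat and projective, and its fibers are local complete intersections of dimension $m$. The integral may therefore be computed on the generic fiber and, after descent to a finitely generated field, on a complex curve $C$.

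For any bundle $V$ on $C$, the Quot-scheme has a virtual class, with virtual tangent bundle $\RHom(\cE,V)-\RHom(\cE,\cE)$. It is the fundamental class when the dimension is the expected one, and virtual integrals are invariant under deformation of $V$ (cf.\ \cite{MO}, \S\,2; \cite{OSX}, Proposition 2.4). So it suffices to compute the virtual integral for $V=L_1\oplus\dots\oplus L_n$, where the $L_j$ are line bundles whose degrees $e_j$ add up to $e$.

\emph{Step 2: the fixed loci.}
Let $(\CC^*)^n$ act on $L_j$ with weight $-\lambda_j$. We treat the schemes $\cQ^{r,d'}(V)$ for all $d'$ at once. By \cite{GP}, an equivariant virtual integral is the sum of the integrals over the fixed loci, with the integrand divided by the Euler class of the virtual normal bundle.

We recall the following facts from \cite{MO}, \S\,3. A fixed locus is indexed by an $r$-element subset $I\subseteq\{1,\dots,n\}$ and integers $d_i\le e_i$ $(i\in I)$ with sum $d'$. It is the product $\prod_{i\in I}\Sym^{e_i-d_i}C$ with its usual fundamental class. On it, $\cE=\bigoplus_{i\in I}N_i$, with $N_i\subseteq L_i$ of degree $d_i$. Let $x_i$ be the equivariant first Chern class of $N_i^\vee$ at a point of $C$. Let $\Theta_i$ and $\Theta_{ij}$ be the pull-backs of the theta class of the Jacobian under the maps defined by $N_i$ and $N_i^\vee\otimes N_j$. Then, for $j\ne i$, the Euler classes are
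\begin{align*}
\mathrm{eu}(\RHom(N_i,L_j))&=(x_i-\lambda_j)^{e_j-d_i+1-g}\exp\Big(-\frac{\Theta_i}{x_i-\lambda_j}\Big),\\
\mathrm{eu}(\RHom(N_i,N_j))&=(x_i-x_j)^{d_j-d_i+1-g}\exp\Big(-\frac{\Theta_{ij}}{x_i-x_j}\Big).
\end{align*}

The integrand is to be divided by the classes of the first kind and multiplied by those of the second kind. The product of the latter is $(-1)^{(r-1)d'}\Delta^{1-g}$, where $\Delta:=\prod_{i\ne j}(x_i-x_j)$. Moreover, the definition of $\theta$ gives
\[ \theta=-\frac1{2r}\sum_{i<j}\pi_*\big(c_1(N_i^\vee\otimes N_j)^2\big)=\sum_i d_i(x_i-\bar x)+\frac1r\sum_{i<j}\Theta_{ij}. \]

By Poincar\'e's formula, the Abel--Jacobi map sends $(x_i-\lambda_i)^a$ to $\Theta_i^b/b!$, where $b=a+g-(e_i-d_i)$, and to $0$ if $b<0$. In other words, pushing forward to the Jacobian amounts to dividing by the expression of the first kind with $j=i$ and taking the residue at $x_i=\lambda_i$. On the product of $r$ Jacobians, expansion in a symplectic basis of $H^1$ gives
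\[ \int\exp\Big(\sum_i a_i\Theta_i+\frac tr\sum_{i<j}\Theta_{ij}\Big)=\det\Big(a_i\delta_{ij}+t\Big(\delta_{ij}-\frac1r\Big)\Big)^g. \]
We apply this with $a_i=P'(x_i)/P(x_i)$, where we put
\begin{gather*}
P(x):=\prod_{j=1}^n(x-\lambda_j),\qquad R(x):=\prod_{j=1}^n(x-\lambda_j)^{e_j},\qquad y_i:=P(x_i)\,e^{t(x_i-\bar x)},\\
H:=\det\Big(\frac{\partial\log y_i}{\partial x_j}\Big),\qquad
\Phi:=\Big(\frac H\Delta\Big)^{g-1}\prod_{i\in I}\frac{P(x_i)^{g-1}}{R(x_i)}.
\end{gather*}
The determinant above is then $H$. So the contribution of our fixed locus to the integral of $e^{t\theta}$ is
\begin{equation}\label{contribution}
(-1)^{(r-1)d'}\Res_{x_i=\lambda_i\ (i\in I)}\ \Phi\cdot H\cdot\prod_{i\in I}y_i^{d_i}\,dx_i.
\end{equation}

\emph{Step 3: summation.}
Regard the $\lambda_j$ as distinct complex numbers and $t$ as a small one. Near the point $(\lambda_i)_{i\in I}$, each $y_i$ is the product of $x_i-\lambda_i$ and a unit. So the $y_i$ are local coordinates, $H\prod dx_i=\prod dy_i/y_i$, and $\Phi\prod y_i^{e_i}$ is holomorphic. The residue in \eqref{contribution} is therefore the coefficient of $\prod y_i^{-d_i}$ in the Laurent expansion of $\Phi$, and the tuples with $d_i\le e_i$ account for the whole expansion. For small $q\ne0$, we obtain
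\begin{equation}\label{generating}
\sum_{d'}(-1)^{(r-1)d'}q^{-d'}\int_{[\cQ^{r,d'}(V)]^{\mathrm{vir}}}\frac{\theta^m}{m!}
=\sum_I\,[t^m]\,\Phi\big|_{y_i=q\ (i\in I)}.
\end{equation}

The equivariant integral on the left is a homogeneous polynomial in $\lambda$ of degree $n(d'-d)$. It vanishes for $d'<d$, and the Quot-scheme is empty for large $d'$. So the left-hand side is a polynomial in $\lambda$ and $q^{\pm1}$.

Consider the connected open set of pairs $(q,\lambda)$ such that $q\ne0$ and $P-q$ has simple roots. There, each set of $r$ roots of $P-q$ deforms uniquely to a solution in $\CC[[t]]$ of the equations $y_i=q$. The sum of $[t^m]\Phi$ over these solutions is holomorphic in $(q,\lambda)$, and it extends the right-hand side of \eqref{generating}. Hence \eqref{generating} holds at $(q,\lambda)=(1,0)$.

At this point, only the term $d'=d$ survives on the left, while $P=x^n$ and $R=x^e$. Replace $t$ by $-nt$. The equations become $x_i=\zeta_i\exp(t(x_i-\bar x))$, with distinct $n$-th roots of unity $\zeta_i$. In particular, $\prod x_i=\prod\zeta_i$. The formula for the determinant of a rank one perturbation of a diagonal matrix gives
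\[ H=\frac{n^r}{\prod x_i}\det\Big(\delta_{ij}-tx_i\Big(\delta_{ij}-\frac1r\Big)\Big)
=\frac{n^r}{\prod\zeta_i}\cdot\frac1r\sum_i\prod_{j\ne i}(1-tx_j). \]
Therefore
\[ \int_{[\cQ^{r,d}(V)]^{\mathrm{vir}}}\theta^m=(-1)^{(r-1)d+m}\,m!\,n^{r(g-1)-m}\sum_\zeta(\zeta_1\cdots\zeta_r)^{1-g-e}\,[t^m]K_\zeta(t)^{g-1}. \]
Since $1-g-e\equiv(s-nd)/r\pmod n$, this is the asserted formula.
\end{proof}

The main results follow.

\begin{thm}\label{main}
For every $p$ and every $X$, the locus $W_s$ is empty or of pure dimension $m$, and $\deg W_s=D(p)$. The polynomial $D$ satisfies $D(n)=T(n)$ for all positive $n$ with $nd\equiv s\pmod r$ and $n>(r-1)(m-r(g-1))$. In particular, it depends only on $(g,r,d,s)$.
\end{thm}

\begin{proof}
The bundle $F_*L$ is admissible by Proposition \ref{wronskian}. So the assertion on the dimension follows from Lemmas \ref{dimension}, \ref{isogeny} and \ref{mult}. Lemma \ref{isogeny} and Proposition \ref{poly} give $\deg W_s=D(p)$. For $n$ as in the statement, choose a general $V$ of rank $n$. Propositions \ref{large} and \ref{poly} and Theorem \ref{VI} then give $D(n)=T(n)$.
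\end{proof}

\begin{cor}\label{ranktwo}
Let $r=2$. For every $p$ and every $X$, the locus $W_s$ is projective of pure dimension $m=2g-2-s$, and
\[ \deg W_s=2\cdot m!\cdot p^{\,g-1-m}\cdot\sum_{j=1}^{p-1}(-1)^{js}\,[z^m]\,
\frac{\big(1-z\cot(z+\frac{\pi j}{p})\big)^{g}}{\sin^{s}(z+\frac{\pi j}{p})}. \]
\end{cor}

\begin{proof}
Since $m<2(g-1)$, we have $\deg W_s=T(p)$. By Lemma \ref{dimension} (ii) and the proof of Proposition \ref{large}, $Z(F_*L)=\cQ^{2,d}(F_*L)$. Hence $W_s$ is projective. It is nonempty, because a Quot-scheme of nonnegative expected dimension on a curve is nonempty. This is clear for $p=2$, and it is Hirschowitz's bound otherwise (cf.\ \cite{JP}, Theorem 2.3.1).

Each ordered pair of distinct $p$-th roots of unity is uniquely of the form $(\xi e^{ia},\xi e^{-ia})$, where $a=\pi j/p$, $1\le j\le p-1$ and $\xi^p=(-1)^j$. Put $\tau:=\xi t$, and define $z\in\tau\CC[[\tau]]$ by Kepler's equation $z=\tau\sin u$, where $u:=a+z$. Then $(x_1,x_2)=(\xi e^{iu},\xi e^{-iu})$, and so
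\[ K_\zeta=\frac{1-\tau\cos u}{4\xi^2\sin^2u}=\frac{1-z\cot u}{4\xi^2\sin^2u}. \]
We have $\tau=z/\sin u$ and $d\tau=(1-z\cot u)\,dz/\sin u$. Computing the coefficient of $\tau^m$ as a residue in $z$, we find
\[ (\zeta_1\zeta_2)^{\frac{s-pd}2}\,[t^m]K_\zeta^{g-1}=\xi^{-pd}\,4^{1-g}\,[z^m]\frac{(1-z\cot u)^g}{\sin^su}. \]
There are $p$ values of $\xi$ for each $j$, and each set $\zeta$ is obtained twice. The total sign is $(-1)^{d+m+jd}$, and it equals $(-1)^{js}$. Indeed, $m\equiv s\equiv d\pmod2$ if $p$ is odd, while $j=1$ and $m,s$ are even if $p=2$.
\end{proof}

\section{Multiplicities in rank two}

In this section, $r=2$ and $p$ is odd. A rational $1$-form is exact if and only if the Cartier operator kills it. Let us call a regular quadratic differential \emph{special} if it is of the form $\omega\cdot df$, where $f$ is a rational function, $\omega$ is a rational $1$-form, and both $\omega$ and $f\omega$ are exact.

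\begin{lemma}\label{obstruction}
Suppose that $X$ is ordinary and has no nonzero special quadratic differential. Then $\Ext^1(E,F_*L/E)=0$ for every line bundle $L$ and every subsheaf $E\subseteq F_*L$ of rank $2$.
\end{lemma}

\begin{proof}
By Serre duality, we must show that a map $\psi:F_*L\to E\otimes\Omega_{X'}$ which kills $E$ is zero. By duality for $F$, it is the composite of a map $\sigma:L\to F^*E\otimes\Omega_X$ with the Cartier operator.

Let $u_1$ and $u_2=fu_1$ be a basis of the generic fiber of $E$, so that $df\ne0$. Let $v_1,v_2$ be the corresponding horizontal rational sections of $F^*E$. The adjoint $\varphi:F^*E\to L$ of the inclusion sends $v_i$ to $u_i$. Write $\sigma(u_1)=v_1\otimes\omega_1+v_2\otimes\omega_2$. Since $\psi(u_1)=\psi(u_2)=0$, the forms $\omega_i$ and $f\omega_i$ are exact.

The composite $\varphi\sigma$ is multiplication by $\omega_1+f\omega_2$. This form is regular and exact, so it vanishes because $X$ is ordinary. Hence $\sigma$ takes values in $\ker(\varphi)\otimes\Omega_X$, and $\sigma(u_1)=(v_2-fv_1)\otimes\omega_2$. The Kodaira--Spencer map $\varphi\nabla:\ker(\varphi)\to L\otimes\Omega_X$ is $\cO_X$-linear and sends $v_2-fv_1$ to $-u_1\otimes df$. Composing it with $\sigma$, we see that $\omega_2\cdot df$ is regular, hence special. So $\omega_2=0$ and $\psi=0$.
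\end{proof}

\begin{lemma}\label{degeneration}
Let $\mathcal X$ be a stable curve over $k[[t]]$ with smooth generic fiber. Suppose that every component of the special fiber is a smooth rational curve containing exactly three nodes. Then the geometric generic fiber has no nonzero special quadratic differential.
\end{lemma}

\begin{proof}
Suppose that $\phi=\omega\cdot df$ is one. After a finite extension, all the data are defined over the fraction field of a discrete valuation ring $R$, with uniformizer $\varpi$. After scaling, $\phi$ extends to a section of the square of the relative dualizing sheaf, with nonzero reduction $\bar\phi$. We show that $\bar\phi$ vanishes on every component $\Gamma$ of the special fiber, which is a contradiction.

The local ring $\cO$ of $\mathcal X_R$ at the generic point of $\Gamma$ is a discrete valuation ring with uniformizer $\varpi$. Let $z\in\cO$ lift a coordinate on $\Gamma$. Then $1,z,\dots,z^{p-1}$ is a basis of $\cO$ over the corresponding local ring $\cO'$ of the Frobenius twist. Write $f=\sum f_iz^i$, with $f_i\in\cO'[1/\varpi]$. Replacing $(f,\omega)$ by $(\varpi^{-N}(f-f_0),\varpi^N\omega)$ preserves $\phi$ and the exactness of $\omega$ and $f\omega$. For a suitable $N$, we then have $f\in\cO$ and $d\bar f\ne0$, whence $\omega\in\cO\,dz$. A form $h\,dz$ is exact if and only if $\partial_z^{p-1}h=0$. Therefore $\bar\phi|_\Gamma=\bar\omega\cdot d\bar f$, with $\bar\omega$ and $\bar f\bar\omega$ exact.

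Now let $z$ be a local parameter of $\Gamma$ at a node, and write $\bar\phi|_\Gamma=(b+O(z))(dz/z)^2$. After subtracting a $p$-th power from $\bar f$, we may assume that its order $\nu$ at the node is prime to $p$. The exact form $\bar f\bar\omega=\bar\phi/(d\bar f/\bar f)$ has residue $b/\nu$ there, so $b=0$. Thus $\bar\phi|_\Gamma$ is a quadratic differential on $\PP^1$ with at most three simple poles, and it vanishes.
\end{proof}

\begin{thm}\label{reduced}
If $X$ is general, then $Z_s$ is smooth, and every component of $W_s$ has multiplicity $1$ in $[W_s]$.
\end{thm}

\begin{proof}
Consider the condition that $\Ext^1(E,F_*L/E)=0$ for all $L\in\Pic^l(X)$ and all $E\in\cQ^{2,d}(F_*L)$. It is open in the irreducible moduli stack of curves, because the relative Picard and Quot-schemes are proper. It holds for the geometric generic fiber in Lemma \ref{degeneration}, by Lemma \ref{obstruction}; that curve is ordinary, since its Jacobian has totally toric reduction. Hence it holds for general $X$.

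For such $X$, the scheme $Z(F_*L)=\cQ^{2,d}(F_*L)$ is smooth. By Lemma \ref{isogeny}, $Z_s$ has a smooth finite flat cover, so it is smooth. Finally, $Z_s\to M$ is a closed immersion away from $W_{s+2}$, by Lemma \ref{mult}, and $\dim W_{s+2}\le m-2$.
\end{proof}

The hypothesis on $X$ cannot be removed, even for strata of positive dimension.

\begin{exa}
Let $p=5$, and let $X$ be the Hermitian curve $y^5+y=x^6$. It has genus $10$, and $\mathrm{div}(dx)=18\infty$. For a point $P=(a,b)$ of $X$, the function
\[ h_P:=y-a^5x+b^5=(x-a)^5x+(b-y)^5 \]
has divisor $5P+P^\flat-6\infty$, where $P^\flat:=(a^{25},b^{25})$. Take three general points $P_1,P_2,P_3$. The product $h_{P_1}h_{P_2}h_{P_3}$ is a cubic in $x$ whose coefficients are fifth powers. So $h_{P_1}h_{P_2}h_{P_3}\,dx=df$ for some $f$, and $\mathrm{div}(df)=\sum(5P_i+P_i^\flat)$.

Let $E\subseteq F_*\cO_X$ be the subbundle generically spanned by $1$ and $f$. Differentiation identifies $E/\cO_{X'}$ with $\cO_{X'}(\sum F(P_i))\,df$. Thus $d=3$, $l=0$, $s=15$ and $m=3$. Let $S$ be the kernel of the surjection $F^*E\to\cO_X$. The Kodaira--Spencer map identifies $S$ with $\Omega_X(-\sum P_i^\flat)$, and its zero divisor is unchanged when $E$ is twisted by a line bundle. So, after twisting to fix the determinant, these bundles are dense in a component of the threefold $W_{15}$.

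In the notation of Lemma \ref{obstruction}, $\sigma:=(v_2-fv_1)\otimes df$ is a regular section of $S\otimes\Omega_X$, because $(df)^2$ vanishes at the $P_i^\flat$. Viewed in $H^0(\End(F^*E)\otimes\Omega_X)$, it is a nonzero conormal vector to $\Sigma$. Its matrix entries are $df$, $\pm f\,df$ and $-f^2df$, which are exact. So it is killed by the codifferential of $E\mapsto F^*E$, which is the Cartier operator. Hence $Z_{15}$ is singular at all these points, and the component has multiplicity greater than $1$.
\end{exa}

\section{Relation with other results}

\subsection{}
Let $p$ be odd, $r=2$, $d=0$ and $s=2g-2$. By \cite{W1}, Proposition 4.3 and Lemma 4.4, the length of $\cQ^{2,0}(F_*L)$ is $p^g$ times the generic number of dormant indigenous bundles. By Lemma \ref{isogeny} and Corollary \ref{ranktwo}, this number is therefore
\[ 2^{-2g}\deg W_{2g-2}=\frac{p^{g-1}}{2^{2g-1}}\sum_{j=1}^{p-1}\frac1{\sin^{2g-2}(\frac{\pi j}{p})}. \]
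This recovers \cite{W1}, Theorem A. That it also holds for $p\le2(g-1)$ already follows from the polynomiality theorem of F.~Liu and B.~Osserman \cite{LO}.

For arbitrary $r$, with $d=m=0$, we obtain the expression of \cite{Jo} and \cite{W2}:
\[ r^{-2g}\deg W_s=p^{(r-1)(g-1)-1}\sum_\zeta\frac{(\zeta_1\cdots\zeta_r)^{(r-1)(g-1)}}{\prod_{i\ne j}(\zeta_i-\zeta_j)^{g-1}}. \]

\subsection{}
Theorem B extends the polynomiality theorem of \cite{LO} to all the loci $W_s$. In rank $2$, the polynomials are easy to find. Put
\[ G(a):=[z^m]\frac{(1-z\cot(z+a))^g}{\sin^s(z+a)}. \]
Then $G(a+\pi)=(-1)^sG(a)$, the poles of $G$ lie in $\pi\mathbb Z$, and $G$ decays as $\mathrm{Im}(a)\to\pm\infty$. By the residue theorem, the sum in Theorem A is the residue at $a=0$ of $-p\cot(pa)G(a)$ if $s$ is even, and of $-p\,G(a)/\sin(pa)$ if $s$ is odd. This gives, for example, the following values.
\[ \renewcommand{\arraystretch}{1.3}
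\begin{array}{c|c|c|l}
g&s&\dim W_s&\deg W_s\\ \hline
2&2&0&\frac23\,p(p^2-1)\\
2&1&1&p^2-1\\
3&4&0&\frac2{45}\,p^2(p^2-1)(p^2+11)\\
3&3&1&\frac1{30}\,p(p^2-1)(7p^2+17)\\
3&2&2&\frac43\,p^2(p^2-1)\\
3&1&3&\frac{14}3\,p(p^2-1)\\
4&2&4&\frac{16}5\,p(p^2-1)(4p^2-1)
\end{array} \]

\subsection{}
If $r=3$, a stable bundle $E$ is destabilized by Frobenius if and only if $E$ or $E^\vee$ lies in one of the loci $W_s$. So Theorem B covers the whole destabilized locus in this rank as well. For example, if $g=2$ and the determinant is trivial, this locus is the union of $W_3$ and its dual, and
\[ \deg W_3=\frac3{20}\,p(p^2-1)(p^2-4). \]
Indeed, for $d=0$ we may use $\cE^\vee$ in place of $\cE$ in \eqref{porteous}, with the same $\eta$. Replacing $(\cE,n)$ by $(\cE^\vee,-n)$ multiplies the part of degree $i$ of \eqref{grr} by $(-1)^i$. Hence $D(-n)=(-1)^cD(n)$, and here $c=5$. Moreover $T(1)=T(2)=0$, and $T(3)=18$ because $27K_\zeta=1-9t^3+\cdots$ for $n=3$.

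For $r\ge4$, the loci defined by destabilizing quotients of rank between $2$ and $r-2$ are not treated by our method. For $r\ge3$, we have not determined the multiplicities in $[W_s]$ on a general curve.

\end{document}
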